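\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\mP}{\mathbb P}
\newcommand{\mQ}{\mathbb Q}
\newcommand{\BS}{\mathcal{BS}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{Short proofs for the Navier--Stokes equations\\ with diffusion-free boundary conditions}
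\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dormy and G\'erard-Varet proved that the Navier--Stokes equations with diffusion-free boundary conditions are well posed, globally in dimension two and locally in dimension three, and that their boundary layer has amplitude $\nu$. We give short proofs of these three theorems. In dimension three, the vorticity is the sum of the solution of a self-adjoint heat equation and the gradient part of a field carried by the flow. One contraction argument then replaces the tangential estimates, the regularized system and the compactness arguments of the original proof. In dimension two, one estimate in $L^{4/3}$ gives existence, uniqueness and the stability of the boundary layer expansion, which we build from the vorticity equation alone.
\end{abstract}

\section*{Introduction}

An incompressible fluid of viscosity $\nu>0$ in a domain $\Omega\subset\R^d$, $d=2,3$, obeys
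\begin{equation}\label{NS}
\pa_t u+u\cdot\na u+\na p-\nu\Delta u=0,\qquad \dv u=0 .
\end{equation}
When $\nu$ is small, the condition at the wall decides how far the flow departs from an inviscid one. The no-slip condition creates a layer in which the velocity changes by $O(1)$. Stress-free and Navier conditions lower this amplitude to $O(\sqrt\nu)$, see \cite{IS}. To weaken the layer further in simulations, Lin and Kerswell \cite{LK} advocated the \emph{diffusion-free} conditions
\begin{equation}\label{BC}
u\cdot n=0,\qquad (\Delta u)_{\rm tan}=0\qquad\text{on }\pa\Omega,
\end{equation}
where $n$ is the outer unit normal and the subscript denotes the tangential part.

The mathematical theory of \eqref{NS}--\eqref{BC} is due to Dormy and G\'erard-Varet \cite{DGV}. Its three main results are global well-posedness for $d=2$, local well-posedness for $d=3$, and a boundary layer expansion in the half-plane. We know of no other proofs than theirs.

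The longest is the three-dimensional one. Let $\mP$ be the Leray projector and $\mQ=I-\mP$. It is observed in \cite{DGV} that viscosity acts only on the part $\mP\omega$ of the vorticity, while $\mQ\omega$ behaves hyperbolically. The latter is controlled there through tangential derivatives in boundary charts. Solutions are obtained by compactness from a regularized system with an artificial pressure, and this requires a uniform regularity theory for a degenerate Stokes problem.

Our main observation is that $\mQ\omega$ can be computed without any reference to viscosity. The bracket $[a,b]=a\cdot\na b-b\cdot\na a$ of two fields tangent to the wall is tangent to the wall. As a result,
\[
\mQ\omega=\mQ\xi,\qquad\text{where}\qquad \pa_t\xi+[u,\xi]=0,\quad \xi|_{t=0}=\omega_0 .
\]
The field $\xi$ is given by transport and needs no boundary condition. The remaining part $\mP\omega$ solves a heat equation that is diagonal in an orthonormal basis. Banach's fixed point theorem then finishes the proof.

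In dimension two, we measure differences of vorticities in $L^{4/3}$. This gives a contraction on any time interval, in bounded domains and in the half-plane at once, with no Galerkin scheme. The same estimate justifies the boundary layer expansion. We construct the expansion in terms of the vorticity, so that both boundary conditions hold exactly at every order. No pressure profile, nonlinear Prandtl equation or boundary remainder appears.

Several ingredients come from earlier work. The vorticity formulations, the splitting $\omega=\mP\omega+\mQ\omega$ and the form of the expansion are those of \cite{DGV}. Raymond \cite{Ray} treated $\mP u$ and $\mQ u$ by separate equations for Stokes flows with nonzero normal data. The operator of Lemma \ref{heat} is the Stokes operator with slip conditions, used for the velocity by Xiao and Xin \cite{XX}. The space $L^{4/3}$ is classical for planar vorticity, see for instance \cite{BA}, and so is the Lagrangian change of variables in Paragraph \ref{profiles}. No result of \cite{DGV} is used in the proofs.

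\section{Statement of the results}

We write $\|\cdot\|$ for the $L^2$ norm, $L^p_TX=L^p(0,T;X)$ and $C_TX=C([0,T];X)$.

\subsection{Well-posedness}

\paragraph{Dimension two.} Let $\omega=\curl u$ and $\na^\perp=(-\pa_y,\pa_x)$. Let $\BS=\na^\perp\Delta^{-1}$ be the Biot--Savart operator, defined with the Dirichlet Laplacian. Since $\Delta u=\na^\perp\omega$, the problem reads
\begin{equation}\label{V2}
\pa_t\omega+u\cdot\na\omega-\nu\Delta\omega=0,\qquad u=\BS\omega,\qquad \pa_n\omega|_{\pa\Omega}=0,\qquad \omega|_{t=0}=\omega_0 .
\end{equation}
It is understood in the variational sense, with test functions in $H^1(\Omega)$.

\begin{thm}\label{thm2d}
Let $\Omega\subset\R^2$ be a bounded, simply connected $C^{1,1}$ domain, $T>0$ and $\omega_0\in L^2$. Then \eqref{V2} has a unique solution in $L^\infty_TL^2\cap L^2_TH^1$. For all $\theta>0$ and $\nu\le1$,
\begin{equation}\label{est2a}
\sup_{[0,T]}\|\omega\|^2+\nu^\theta\int_0^T\|\pa_t\omega\|^2_{(H^1)'}+\nu\int_0^T\|\omega\|_{H^1}^2\le C\|\omega_0\|^2,
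\end{equation}
where $C$ depends only on $\Omega,T,\theta,\|\omega_0\|$. If $\omega_0\in H^1$, then
\begin{equation}\label{est2b}
\sup_{[0,T]}\|\omega\|_{H^1}^2+\int_0^T\|\pa_t\omega\|^2+\int_0^T\|\omega\|_{H^2}^2\le C_{0,\nu},
\end{equation}
where $C_{0,\nu}$ depends only on $\Omega,T,\nu,\|\omega_0\|_{H^1}$.
\end{thm}

\paragraph{Dimension three.} Let $\Omega\subset\R^3$ be smooth, bounded and simply connected. Let $L^2_\sigma$ be the space of divergence-free $L^2$ fields tangent to $\pa\Omega$, let $\mP$ be the orthogonal projector onto it, and set $H^k_\sigma=H^k\cap L^2_\sigma$. Let $Z^k$ be the space of divergence-free $H^k$ fields with zero flux through each component of $\pa\Omega$. For $\omega\in Z^k$, we denote by $\BS\omega$ the unique field of $H^{k+1}_\sigma$ whose curl is $\omega$. The problem reads
\begin{equation}\label{V3}
\pa_t\omega+[u,\omega]+\nu\curl\curl\omega=0,\qquad u=\BS\omega,\qquad \curl\omega\times n|_{\pa\Omega}=0,\qquad \omega|_{t=0}=\omega_0 .
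\end{equation}

\begin{thm}\label{thm3d}
Let $\omega_0\in Z^2$. There are $T_\nu,C_{0,\nu}>0$, depending only on $\Omega,\nu,\|\omega_0\|_{H^2}$, such that \eqref{V3} has a unique solution in $L^\infty_{T_\nu}Z^1\cap L^2_{T_\nu}H^2$. If $\curl\omega_0\times n=0$ on $\pa\Omega$, it satisfies
\begin{equation}\label{est3}
\sup_{0<t\le T_\nu}\|\omega(t)\|_{H^2}^2+\nu\int_0^{T_\nu}\|\mP\omega\|_{H^3}^2\le C_{0,\nu}.
\end{equation}
In all cases, the same norms are finite on $[\delta,T_\nu]$ for every $\delta>0$.
\end{thm}

\begin{rem}
The statement in \cite{DGV} mentions neither the flux condition nor the condition on $\curl\omega_0$, but its conclusion implies both. The first is needed for $\omega_0$ to be a curl, and it is automatic when $\pa\Omega$ is connected. For the second, \eqref{est3} forces $\omega(t)\rightharpoonup\omega_0$ in $H^2$ as $t\to0$, so the boundary condition passes to $t=0$. Theorem \ref{thm3d} therefore gives \eqref{est3} for all the data for which it can hold, and it also solves the problem for the others.
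\end{rem}

\subsection{The boundary layer in a half-plane}

\begin{thm}\label{thmBL}
Let $\Omega=\R^2_+=\{y>0\}$, $\omega_0\in C^\infty_c(\overline\Omega)$ and $N\ge1$. Problem \eqref{V2} has a solution $\omega\in L^\infty_{loc}(\R_+;L^1\cap L^2)$. There is a field
\[
u^{app}=\sum_{i=0}^N\sqrt\nu^{\,i}\,u^i(t,x,y)+\sum_{i=2}^N\sqrt\nu^{\,i}\,u^{i,bl}(t,x,y/\sqrt\nu),
\]
with profiles independent of $\nu$, such that $\curl u^{app}|_{t=0}=\omega_0$ and, for all $T>0$ and $\nu\le1$,
\[
\sup_{[0,T]}\|\omega-\curl u^{app}\|\le C_T\,\nu^{\frac N2+\frac14}.
\]
Here $u^0$ solves the Euler equations, and the $u^{i,bl}$ decay rapidly in their last variable.
\end{thm}

\begin{rem}
The rate in \cite{DGV} is $\nu^{\frac N2-1}$. As there, $\omega_0$ is not required to satisfy the Neumann condition. The layer profiles are then not smooth at the corner $t=y=0$, so our proof uses only one normal derivative of their vorticity.
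\end{rem}

\section{Well-posedness in dimension two}

In this section, $\Omega$ is either the domain of Theorem \ref{thm2d} or $\R^2_+$. In both cases
\begin{equation}\label{HLS}
\|\BS f\|_{L^4}\le C\|f\|_{L^{4/3}},\qquad \int_\Omega\BS f\cdot\na\varphi=0\quad\text{for all }\varphi\in W^{1,4/3}(\Omega).
\end{equation}
In the half-plane, the bound is the Hardy--Littlewood--Sobolev inequality for the odd extension of $f$. In a bounded $C^{1,1}$ domain, it follows from the $W^{2,p}$ regularity of the Dirichlet problem \cite[Chapter 2]{Gr}.

\subsection{A linear estimate}

\begin{lem}\label{lin}
Let $v=\BS\tilde\omega$ with $\tilde\omega\in L^\infty_TL^{4/3}$, and let $f\in L^2_TL^{4/3}$, $\eta_0\in L^2$. The problem
\[
\pa_t\eta+v\cdot\na\eta-\nu\Delta\eta=f,\qquad\pa_n\eta|_{\pa\Omega}=0,\qquad\eta|_{t=0}=\eta_0
\]
has a unique variational solution $\eta\in L^2_TH^1$. It belongs to $C_TL^2$, and:
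\begin{itemize}
\item[(a)] $\frac12\frac{d}{dt}\|\eta\|^2+\nu\|\na\eta\|^2=\int_\Omega f\eta$;
\item[(b)] if $f=0$, then $\|\eta(t)\|_{L^p}\le\|\eta_0\|_{L^p}$ for $1\le p<\infty$;
\item[(c)] if $\eta_0=0$, then $\|\eta(t)\|_{L^{4/3}}\le\int_0^t\|f\|_{L^{4/3}}$.
\end{itemize}
\end{lem}

\begin{proof}
Since $H^1\subset L^4$, we have $f\in L^2_T(H^1)'$, and the form $\int(v\cdot\na\eta)\varphi$ is bounded on $H^1$. By \eqref{HLS}, this form vanishes for $\varphi=\eta$. Existence, uniqueness and (a) are therefore given by J.-L.~Lions' theorem on forms that are bounded on $H^1$ and coercive modulo $L^2$ \cite[Chapter 3]{LM}.

For (b), test against $F'(\eta)$, where $F$ is convex, $F'$ is Lipschitz and $F(0)=F'(0)=0$. The transport term vanishes by \eqref{HLS} and the viscous term is nonnegative, so $\int F(\eta)$ is nonincreasing. Take $F(s)=\min_r(|r|^p+|s-r|^2/\delta)$, which increases to $|s|^p$ as $\delta\downarrow0$.

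If $f$ also belongs to $L^2_TL^2$, (c) follows from (b) by Duhamel's formula. The general case follows by density and Fatou's lemma, since by (a) the map $f\mapsto\eta$ is continuous from $L^2_TL^{4/3}$ to $C_TL^2$.
\end{proof}

\subsection{Existence and uniqueness}

\begin{prop}\label{prop2d}
For $\omega_0\in L^1\cap L^2$ and any $T$, \eqref{V2} has a unique solution in $L^\infty_T(L^1\cap L^2)\cap L^2_TH^1$. It satisfies (a) and (b) of Lemma \ref{lin} with $f=0$.
\end{prop}

\begin{proof}
For $\tilde\omega\in L^\infty_TL^{4/3}$, let $\Phi\tilde\omega$ be the solution in Lemma \ref{lin} with $f=0$ and $\eta_0=\omega_0$. By (b), it is bounded in $L^1\cap L^2\subset L^{4/3}$. The solutions of \eqref{V2} are exactly the fixed points of $\Phi$. The difference $\Phi\omega_1-\Phi\omega_2$ solves the linear problem with $v=\BS\omega_1$, $\eta_0=0$ and $f=-\BS(\omega_1-\omega_2)\cdot\na\Phi\omega_2$. By (c), \eqref{HLS} and (a),
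\[
\|(\Phi\omega_1-\Phi\omega_2)(t)\|^2_{L^{4/3}}\le C\Big(\int_0^t\|\omega_1-\omega_2\|_{L^{4/3}}\|\na\Phi\omega_2\|\Big)^2\le\frac{C\|\omega_0\|^2}{\nu}\int_0^t\|\omega_1-\omega_2\|_{L^{4/3}}^2 .
\]
Hence some iterate of $\Phi$ is a contraction of $L^\infty_TL^{4/3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2d}]
Only the estimates remain. Identity (a) bounds the first and third terms of \eqref{est2a}. For the second, we may assume $\theta<1$. We have $\|\pa_t\omega\|_{(H^1)'}\le\|u\omega\|+\nu\|\na\omega\|$, and by the Gagliardo--Nirenberg inequality
\[
\|u\omega\|\le\|u\|_{L^{2/\theta}}\|\omega\|_{L^{2/(1-\theta)}}\le C\|\omega_0\|^{2-\theta}\|\omega\|_{H^1}^\theta .
\]
H\"older's inequality in time gives $\nu^\theta\int_0^T\|u\omega\|^2\le C\|\omega_0\|^4$, and \eqref{est2a} follows.

If $\omega_0\in H^1$, then (b) gives $\|u\|_{L^\infty}\le C\|\omega\|_{L^4}\le C\|\omega_0\|_{H^1}$. So $\omega$ solves the Neumann heat equation with source $-u\cdot\na\omega\in L^2_TL^2$ and datum in $H^1$. Estimate \eqref{est2b} is the usual $L^2$ maximal regularity for this equation, because the domain of the Neumann Laplacian lies in $H^2$ \cite[Chapter 2]{Gr}.
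\end{proof}

\section{Well-posedness in dimension three}

We use three classical elliptic facts, valid for every integer $k\ge0$.
\begin{itemize}
\item[(E1)] $\mP$ is bounded on $H^k$, and the range of $\mQ=I-\mP$ consists of gradients. In particular $\curl\mP=\curl$ \cite[Chapter I]{Te}.
\item[(E2)] $\curl:H^{k+1}_\sigma\to Z^k$ is an isomorphism, with inverse $\BS$ \cite[Theorem 1.1]{CS}.
\item[(E3)] If $j\in L^2$, $\dv j=0$, $\curl j\in H^k$ and $j\times n=0$ on $\pa\Omega$, then $j\in H^{k+1}$ and $\|j\|_{H^{k+1}}\le C(\|j\|+\|\curl j\|_{H^k})$ \cite[Corollary 2.15]{ABDG}.
\end{itemize}
Since $H^k_\sigma\subset Z^k$, both projectors preserve $Z^k$. The embeddings $H^1\subset L^4$ and $H^2\subset L^\infty$ give
\begin{equation}\label{prod}
\|[a,b]\|\le C\|a\|_{H^2}\|b\|_{H^1},\qquad \|[a,b]\|_{H^1}\le C\|a\|_{H^2}\|b\|_{H^2}.
\end{equation}
The following identity is the reason why the problem splits.

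\begin{lem}\label{key}
If $a,b\in H^2_\sigma$, then $\mQ[a,b]=0$.
\end{lem}

\begin{proof}
As $a$ and $b$ are divergence-free, $[a,b]=\curl(b\times a)$. As they are tangent, $b\times a$ is normal to $\pa\Omega$. Hence, for every $q\in C^\infty(\overline\Omega)$,
\[
\int_\Omega[a,b]\cdot\na q=\int_{\pa\Omega}\big(n\times(b\times a)\big)\cdot\na q=0. \qedhere
\]
\end{proof}

\subsection{Two linear problems}

\begin{lem}[Heat equation]\label{heat}
Let $k\in\{1,2\}$, $w_0\in H^k_\sigma$ and $f\in L^2_TH^{k-1}_\sigma$. If $k=2$, assume $\curl w_0\times n=0$ on $\pa\Omega$. Then
\[
\pa_tw+\nu\curl\curl w=f,\qquad\curl w\times n|_{\pa\Omega}=0,\qquad w|_{t=0}=w_0
\]
has a unique solution in $C_TH^1_\sigma\cap L^2_TH^2$. With $C_\nu$ independent of $T$,
\[
\|w\|_{C_TH^k}+\|w\|_{L^2_TH^{k+1}}\le C_\nu\big(\|w_0\|_{H^k}+\|f\|_{L^2_TH^{k-1}}\big).
\]
\end{lem}

\begin{proof}
By (E2), $\int\curl w\cdot\curl\varphi$ is an equivalent scalar product on $H^1_\sigma$. It defines a positive self-adjoint operator $A$ on $L^2_\sigma$, with compact inverse and $D(A^{1/2})=H^1_\sigma$. If $w\in D(A)$ and $\varphi$ is any $H^1$ field, (E1) gives
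\[
\int\curl w\cdot\curl\varphi=\int\curl w\cdot\curl\mP\varphi=\int Aw\cdot\mP\varphi=\int Aw\cdot\varphi .
\]
This says that $\curl\curl w=Aw$ and $\curl w\times n=0$. By (E3) for $j=\curl w$, followed by (E2), we get $\|w\|_{H^{l+2}}\le C\|Aw\|_{H^l}$ for $l=0,1$. Conversely, by Green's formula, every $w\in H^2_\sigma$ with $\curl w\times n=0$ lies in $D(A)$. So $\|A^{l/2}w\|$ is equivalent to $\|w\|_{H^l}$ on $D(A^{l/2})$ for $l=0,1,2,3$.

The problem is thus $\pa_tw+\nu Aw=f$, with $w_0\in D(A^{k/2})$ and $f\in L^2_TD(A^{(k-1)/2})$. In an eigenbasis of $A$, each coefficient solves $\dot w_\lambda+\nu\lambda w_\lambda=f_\lambda$. Therefore
\[
\tfrac{d}{dt}\big(\lambda^kw_\lambda^2\big)+\nu\lambda^{k+1}w_\lambda^2\le\nu^{-1}\lambda^{k-1}f_\lambda^2 .
\]
Integrating in time and summing over the basis proves the lemma.
\end{proof}

\begin{lem}[Transport]\label{transp}
Let $k\in\{1,2\}$, $v\in L^2_TH^3_\sigma$, $\xi_0\in H^k$ and $f\in L^1_TH^k$. Then
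\[
\pa_t\xi+[v,\xi]=f,\qquad\xi|_{t=0}=\xi_0
\]
has a unique solution in $L^\infty_TH^1$, and
\[
\|\xi\|_{L^\infty_TH^k}\le C\exp\big(C\|v\|_{L^1_TH^3}\big)\big(\|\xi_0\|_{H^k}+\|f\|_{L^1_TH^k}\big).
\]
If $f=0$ and $\xi_0\in Z^2$, then $\xi\in C_TZ^1$.
\end{lem}

\begin{proof}
Extend $v,\xi_0,f$ to $\R^3$ by a Sobolev extension operator, mollify them, and solve along characteristics. Let $|\alpha|\le k$. The difference $\pa^\alpha[v,\xi]-v\cdot\na\pa^\alpha\xi$ is a sum of products of a derivative of order $i$ of $\na v$ with a derivative of order $|\alpha|-i$ of $\xi$. For $i=0,1,2$, estimate the two factors in $L^\infty\times L^2$, $L^4\times L^4$ and $L^2\times L^\infty$ respectively. After integrating the transport term by parts, we find
\[
\tfrac{d}{dt}\|\xi\|_{H^k(\R^3)}\le C\|v\|_{H^3(\R^3)}\|\xi\|_{H^k(\R^3)}+\|f\|_{H^k(\R^3)} .
\]
Gronwall's lemma, a weak limit and restriction to $\Omega$ give a solution with the stated bound. Uniqueness follows from the $L^2(\Omega)$ estimate, which has no boundary term since $v\cdot n=0$.

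If $f=0$ and $\xi_0\in Z^2$, then $\dv\xi\in L^\infty_TH^1$ solves $(\pa_t+v\cdot\na)\dv\xi=0$, so it vanishes. Hence $\xi(t)=\xi_0-\curl\int_0^t\xi\times v$, which lies in $C_TZ^1$ by (E1) and (E2).
\end{proof}

\subsection{Proof of Theorem \ref{thm3d}}

Constants may now depend on $\nu$, but not on $R$ or $T$. Let $R\ge1$ and $\sqrt T R^2\le1$. Set
\[
\|\omega\|_X=\|\omega\|_{C_TH^1}+\|\omega\|_{L^2_TH^2},\qquad K=\{\omega\in C_TZ^1:\ \|\omega\|_X\le R\}.
\]
By weak lower semicontinuity, $K$ is complete for the distance of $C_TH^1$. Given $\tilde\omega\in K$, put $v=\BS\tilde\omega$, so that $\|v\|_{C_TH^2}+\|v\|_{L^2_TH^3}\le CR$. Use the two lemmas to solve
\begin{align}
\pa_t\xi+[v,\xi]&=0, & \xi|_{t=0}&=\omega_0,\label{eqxi}\\
\pa_tw+\nu\curl\curl w&=-\mP[v,\tilde\omega],\qquad\curl w\times n|_{\pa\Omega}=0, & w|_{t=0}&=\mP\omega_0,\label{eqw}
\end{align}
and define $\Phi\tilde\omega=w+\mQ\xi\in C_TZ^1$.

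\medskip\noindent\emph{Step 1. $\Phi$ is a contraction of $K$.}
We have $\|v\|_{L^1_TH^3}\le C\sqrt TR\le C$ and, by \eqref{prod}, $\|[v,\tilde\omega]\|_{L^2_TL^2}\le C\sqrt TR^2\le C$. Lemma \ref{transp} with $k=2$ and Lemma \ref{heat} with $k=1$ give
\[
\|\xi\|_{L^\infty_TH^2}+\|\Phi\tilde\omega\|_X\le C_1(1+\|\omega_0\|_{H^2})
\]
for some $C_1\ge1$. We take the right-hand side as $R$. Then $\Phi(K)\subset K$.

Let $\omega_1,\omega_2\in K$ be at distance $D$. The difference $\xi_1-\xi_2$ is transported by $v_1$ with source $-[v_1-v_2,\xi_2]$, whose $H^1$ norm is at most $CRD$ by \eqref{prod}. The difference $w_1-w_2$ solves the heat equation with source $-\mP([v_1,\omega_1-\omega_2]+[v_1-v_2,\omega_2])$, whose $L^2$ norm is at most $CRD$. Both differences vanish at $t=0$. The two lemmas with $k=1$ yield
\[
\|\Phi\omega_1-\Phi\omega_2\|_{C_TH^1}\le C(T+\sqrt T)RD\le D/2,
\]
provided $T=T_\nu$ is small in terms of $R$ and $\nu$. Let $\omega$ be the fixed point and $u=\BS\omega$.

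\medskip\noindent\emph{Step 2. The fixed point is a solution.}
From $\omega=w+\mQ\xi$ we get $\mP\omega=w$ and $\mQ\omega=\mQ\xi$. So $\omega-\xi\in H^2_\sigma$ for almost every $t$, and Lemma \ref{key} gives $\mQ[u,\omega-\xi]=0$. Applying $\mQ$ to \eqref{eqxi}, we find
\[
\pa_t\mQ\omega=-\mQ[u,\xi]=-\mQ[u,\omega].
\]
Adding this to \eqref{eqw} and using $\curl w=\curl\omega$, we obtain \eqref{V3}.

\medskip\noindent\emph{Step 3. Regularity.}
By Step 1, $\|\mQ\omega\|_{L^\infty_TH^2}\le CR$. By \eqref{prod}, the source in \eqref{eqw} has norm at most $CR^2$ in $L^2_TH^1_\sigma$. If $\curl\omega_0\times n=0$, Lemma \ref{heat} with $k=2$ bounds $w=\mP\omega$ in $C_TH^2\cap L^2_TH^3$. This proves \eqref{est3}. In general, $w(\delta)\in D(A)$ for almost every $\delta$, and we apply the same lemma from time $\delta$.

\medskip\noindent\emph{Step 4. Uniqueness.}
The difference $\eta=\omega_1-\omega_2$ of two solutions satisfies
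\[
\pa_t\eta+[u_1,\eta]+[\BS\eta,\omega_2]+\nu\curl\curl\eta=0,
\]
with all terms in $L^2_TL^2$. Test against $\eta$. The boundary terms vanish, and the first bound in \eqref{prod}, applied to $[\omega_2,\BS\eta]$, gives
\[
\tfrac12\tfrac d{dt}\|\eta\|^2+\nu\|\curl\eta\|^2\le C\big(\|\omega_1\|_{H^2}+\|\omega_2\|_{H^2}\big)\|\eta\|^2 .
\]
So $\eta=0$ by Gronwall's lemma. \qed

\section{The boundary layer}

We prove Theorem \ref{thmBL}. The solution $\omega$ is provided by Proposition \ref{prop2d}. Set $\eps=\sqrt\nu\le1$ and $g^\eps(t,x,y)=g(t,x,y/\eps)$. The time $T$ is arbitrary, and constants may depend on $T$ but not on $\eps$.

\subsection{Construction of the approximate vorticity}

Let $\rho$ denote $(1+x^2+y^2)^{1/2}$ or $(1+x^2+z^2)^{1/2}$, according to the variables in use. We need four classes of profiles, each defined by conditions for all $k,l,m,T$:
\begin{align*}
a(t,x,y)\in\cA&:\quad \rho^m\pa_x^k\pa_y^la\in L^\infty_TL^2, &
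v(t,x,y)\in\cU&:\quad \pa_x^k\pa_y^lv\in L^\infty_T(L^4\cap L^\infty),\\
g(t,x,z)\in\cG&:\quad \rho^m\pa_x^kg\in L^2_TL^2, &
b(t,x,z)\in\cB&:\quad \rho^m\pa_x^kb\in L^\infty_TL^2,\ \ \pa_zb\in\cG .
\end{align*}
Note that $\|g^\eps\|=\sqrt\eps\|g\|$ and $\|g^\eps\|_{L^{4/3}}\le C\|\rho g\|$. By \eqref{HLS} and the elliptic estimate $\|\na\BS a\|_{H^k}\le C\|a\|_{H^k}$, the operator $\BS$ maps $\cA$ into $\cU$.

\paragraph{The velocity of a layer.}
Let $Ib=-\int_z^\infty b\,dz'$. For $b\in\cB$, the Cauchy--Schwarz inequality in $z$ and the Sobolev inequality in $x$ show that every $\rho^m\pa_x^kIb$ is bounded. Hence $I\cB\subset\cB$ and $I\cB\cdot\cG\subset\cG$. Put
\[
\Psi_j=(-\pa_x^2)^jI^{2j+2}b,\qquad\phi_j=\Psi_j|_{z=0}\,e^{-y}\in\cA,\qquad v_j=\BS\Delta\phi_j-\na^\perp\phi_j\in\cU .
\]
Each $v_j$ is curl-free. Since $\Psi_j^\eps-\phi_j$ decays and vanishes on the wall, $\BS\Delta\Psi_j^\eps=\na^\perp\Psi_j^\eps+v_j$. Moreover, $\sum_{j\le\ell}\eps^{2j+3}\Delta\Psi_j^\eps$ telescopes to $\eps b^\eps+\eps^{2\ell+3}(\pa_x^2\Psi_\ell)^\eps$. So for every $\ell$,
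\begin{equation}\label{BSlayer}
\BS(\eps b^\eps)=\sum_{j=0}^\ell\eps^{2j+2}\Big((-\pa_z\Psi_j,\ \eps\pa_x\Psi_j)^\eps+\eps v_j\Big)-\eps^{2\ell+3}\BS(\pa_x^2\Psi_\ell)^\eps .
\end{equation}
The profiles $\pa_z\Psi_j$ and $\pa_x\Psi_j$ lie in $I\cB$. By \eqref{HLS}, the last term is $O(\eps^{2\ell+3})$ in $L^\infty_TL^4$. The factor $\eps^2$ in front of the sum is the amplitude $\nu$ of the theorem.

\paragraph{The nonlinear term.}
Let $\cE$ be the space of families $(F_\eps)$ for which there exist $f_i\in\cA$ and $g_i\in\cG$ such that, for all $M$ and $T$,
\[
F_\eps=\sum_{i=0}^M\eps^i(f_i+\eps g_i^\eps)+O(\eps^{M+1})\quad\text{in }L^2_TL^{4/3}.
\]
We write $\equiv$ for equality modulo $\eps\cE$, so that $F_\eps\equiv f_0+\eps g_0^\eps$. For $v\in\cU$ and $g\in\cG$, Taylor's formula gives
\begin{equation}\label{Taylor}
v\,g^\eps=\sum_{j=0}^M\eps^j\Big(\frac{z^j}{j!}\,\pa_y^jv|_{y=0}\;g\Big)^\eps+O(\eps^{M+1})\quad\text{in }L^2_TL^{4/3}.
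\end{equation}
In particular $\eps vg^\eps\in\cE$. Define $\cT(\alpha,\beta)=\BS\alpha\cdot\na\beta$. For $a\in\cA$ and $b\in\cB$, writing $\BS a=(v_x,v_y)$ in components, define
\[
\Lambda(a,b)=v_x|_{y=0}\;\pa_xb+z\,(\pa_yv_y)|_{y=0}\;\pa_zb\in\cG .
\]

\begin{lem}\label{product}
For $a,\tilde a\in\cA$ and $b,\tilde b\in\cB$,
\[
\cT(a+\eps b^\eps,\ \tilde a+\eps\tilde b^\eps)\equiv\cT(a,\tilde a)+\eps\Lambda(a,\tilde b)^\eps .
\]
In particular, the left-hand side belongs to $\cE$.
\end{lem}

\begin{proof}
Clearly $\cT(a,\tilde a)\in\cA$. Next, $\cT(a,\eps\tilde b^\eps)=\eps v_x(\pa_x\tilde b)^\eps+v_y(\pa_z\tilde b)^\eps$. Since $v_y$ vanishes on the wall, \eqref{Taylor} shows that this is $\equiv\eps\Lambda(a,\tilde b)^\eps$.

It remains to see that $\cT(\eps b^\eps,\tilde a+\eps\tilde b^\eps)\in\eps\cE$. The gradient $\na\tilde a+(\eps\pa_x\tilde b,\pa_z\tilde b)^\eps$ is $O(1)$ in $L^2_TL^2$. So the last term of \eqref{BSlayer} contributes $O(\eps^{2\ell+3})$ in $L^2_TL^{4/3}$, with $\ell$ arbitrary. Every other contribution is $\eps^i$, with $i\ge2$, times an element of $\cA$, of $\cG^\eps$ or of $\cU\cdot\cG^\eps$. By \eqref{Taylor}, it lies in $\eps^{i-1}\cE$.
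\end{proof}

\paragraph{The induction.}
The Euler equation $\pa_ta_0+\cT(a_0,a_0)=0$ in the half-plane, with datum $\omega_0$, has a global solution that is locally bounded in time in $W^{k,p}$ for all $k$ and $1<p<2$ \cite{JLZ}. Its velocity $u^0=\BS a_0$ is bounded, so its support remains compact. Hence $a_0\in\cA$, and by the equation so are its time derivatives. Set
\[
\mathcal La=\pa_ta+\cT(a_0,a)+\cT(a,a_0),\qquad\mathcal L^{bl}b=\pa_tb+\Lambda(a_0,b)-\pa_z^2b .
\]
The next lemma is proved in Paragraph \ref{profiles}.

\begin{lem}\label{solv}
(i) For $f\in\cA$, there is $a\in\cA$ with $\mathcal La=f$ and $a|_{t=0}=0$.

(ii) For $g\in\cG$ and $a\in\cA$, there is a variational solution $b\in\cB$ of $\mathcal L^{bl}b=g$ with $\pa_zb|_{z=0}=-\pa_ya|_{y=0}$ and $b|_{t=0}=0$.
\end{lem}

Let $\cR(\beta)=\pa_t\beta+\cT(\beta,\beta)-\eps^2\Delta\beta$. We construct $a_i\in\cA$ and $b_i\in\cB$ such that, for all $M$,
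\begin{equation}\label{resid}
\omega^{(M)}=\sum_{i=0}^M\eps^i(a_i+\eps b_i^\eps)\qquad\text{satisfies}\qquad\cR(\omega^{(M)})\in\eps^{M+1}\cE .
\end{equation}
Each $b_i$ is obtained from Lemma \ref{solv}(ii) with $a=a_i$. The boundary terms of $a_i$ and $\eps b_i^\eps$ then cancel. So $\omega^{(M)}$ satisfies the homogeneous Neumann condition exactly, in the variational sense.

By Lemma \ref{product}, $\cR(\omega^{(0)})\equiv\eps(\mathcal L^{bl}b_0)^\eps$, so we solve $\mathcal L^{bl}b_0=0$. Now let $M\ge1$, and suppose that $\eps^{-M}\cR(\omega^{(M-1)})\equiv f+\eps g^\eps$ with $f\in\cA$ and $g\in\cG$. Expanding the quadratic term and using Lemma \ref{product} again, we get
\[
\eps^{-M}\cR(\omega^{(M)})\equiv f+\mathcal La_M+\eps\big(g+\Lambda(a_M,b_0)+\mathcal L^{bl}b_M\big)^\eps .
\]
We solve first $\mathcal La_M=-f$, and then $\mathcal L^{bl}b_M=-g-\Lambda(a_M,b_0)$. This proves \eqref{resid}. Moreover, $\omega^{(M)}|_{t=0}=\omega_0$.

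\subsection{Solving the profile equations}\label{profiles}

\begin{proof}[Proof of Lemma \ref{solv}]
(i) Let $X_t$ be the flow of $u^0$. The equation reads
\[
a(t)\circ X_t=\int_0^t\big(f-\BS a\cdot\na a_0\big)(s)\circ X_s\,ds .
\]
Consider any of the norms $\sum_{|\alpha|\le k}\|\rho^m\pa^\alpha a\|$ with $m\ge1$. Composition with $X_t^{\pm1}$ is bounded for this norm, because $u^0\in\cU$. So is $a\mapsto\BS a\cdot\na a_0$, because $a_0\in\cA$ and the norm controls $\|\BS a\|_{L^4}+\|\na\BS a\|_{H^k}$. The Picard iterates of this linear Volterra equation therefore converge in all these norms.

(ii) Let $U(t,x)$ be the tangential component of $u^0$ on the wall, and let $h=-\pa_ya|_{y=0}$. Then $\Lambda(a_0,b)=U\pa_xb-z\,\pa_xU\,\pa_zb$. Assume first that $g$ and $h$ are smooth and compactly supported in $\{t>0,\ z>0\}$ and $\{t>0\}$ respectively. Let $Y(t,\bar x)$ be the flow of $U$, and $J=\pa_{\bar x}Y>0$. In the variables $x=Y(t,\bar x)$, $z=\bar z/J$, the problem becomes
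\[
\pa_tb-J^2\pa_{\bar z}^2b=g,\qquad J\pa_{\bar z}b|_{\bar z=0}=h .
\]
For each $\bar x$, this is the heat equation on a half-line in the time $\int_0^tJ^2$. Its explicit solution is smooth and rapidly decreasing.

Return to the variables $(x,z)$. Differentiate the equation $k$ times in $x$ and test against $\rho^{2m}\pa_x^kb$. The field $(U,-z\pa_xU)$ is divergence-free and tangent, and the derivative of $\rho$ along it is $O(\rho)$. The boundary term is handled by the trace inequality $\|\varphi|_{z=0}\|_{L^2(\R)}\le\|\varphi\|+\|\pa_z\varphi\|$. We obtain
\begin{multline*}
\tfrac d{dt}\|\rho^m\pa_x^kb\|^2+\|\rho^m\pa_z\pa_x^kb\|^2\\
\le C\Big(\sum_{j\le k}\|\rho^m\pa_x^jb\|^2+\sum_{j<k}\|\rho^{m+1}\pa_z\pa_x^jb\|^2+\|\rho^m\pa_x^kg\|^2+\|\rho^m\pa_x^kh\|^2_{L^2(\R)}\Big),
\end{multline*}
where the two sums account for the weight and for the commutator with $\pa_x^k$. By induction on $k$ and Gronwall's lemma, each norm defining $\cB$ is bounded by finitely many $L^2$ norms in time and space of the functions $\rho^m\pa_x^kg$ and $\rho^m\pa_x^kh$. These involve no derivative in $t$ or $z$, so the data considered above are dense. The general case follows by passing to the limit.
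\end{proof}

\subsection{Stability and conclusion}

Take $M=N+1$ and $\eta=\omega-\omega^{(M)}\in L^\infty_TL^{4/3}\cap L^2_TH^1$. It solves the problem of Lemma \ref{lin} with $v=\BS\omega$, $\eta_0=0$ and source
\[
F=-\BS\eta\cdot\na\omega^{(M)}-\cR(\omega^{(M)}).
\]
By (c), \eqref{HLS} and \eqref{resid},
\[
\|\eta(t)\|_{L^{4/3}}\le C\int_0^t\|\na\omega^{(M)}\|\,\|\eta\|_{L^{4/3}}+C\eps^{M+1}.
\]
Since $\na\omega^{(M)}$ is $O(1)$ in $L^2_TL^2$, Gronwall's lemma shows that $\eta=O(\eps^{M+1})$ in $L^\infty_TL^{4/3}$. Hence $F=O(\eps^{M+1})$ in $L^2_TL^{4/3}$. Inserting $\int F\eta\le\frac\nu2\|\eta\|_{H^1}^2+\frac C\nu\|F\|_{L^{4/3}}^2$ in (a), we get
\begin{equation}\label{stab}
\sup_{[0,T]}\|\omega-\omega^{(M)}\|\le C\eps^M=C\eps^{N+1}.
\end{equation}

Finally, in $\BS\omega^{(M)}$, replace each $\BS(\eps b_i^\eps)$ by the sum in \eqref{BSlayer}, with $\ell=N$. The result is a finite sum
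\[
\sum_{i\ge0}\eps^iu^i+\sum_{i\ge2}\eps^i(u^{i,bl})^\eps ,
\]
whose curl is $\omega^{(M)}+O(\eps^{2N+3})$ in $L^\infty_TL^2$. Here $\curl u^i\in\cA$, and the components of $u^{i,bl}$ lie in $I\cB$. Let $u^{app}$ consist of the terms with $i\le N$. Since $\curl(u^{i,bl})^\eps=O(\eps^{-1/2})$ in $L^\infty_TL^2$, the discarded terms have curl $O(\eps^{N+1/2})$. Together with \eqref{stab}, this is the estimate of Theorem \ref{thmBL}. All profiles except $u^0$ vanish at $t=0$, so $\curl u^{app}|_{t=0}=\omega_0$. \qed

\section{Final comments}

The identity $\mQ\omega=\mQ\xi$ is equivalent to $\omega\cdot n=\xi\cdot n$ on $\pa\Omega$. Under diffusion-free conditions, the flux of vorticity through a material piece of the wall is therefore conserved, as in an inviscid flow. This is the three-dimensional counterpart of the conservation of circulation around planar obstacles found in \cite{DGV}.

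In \eqref{eqxi}, one may start $\xi$ from $\mQ\omega_0$ instead of $\omega_0$. Steps 1, 2 and 4 then use only $\mP\omega_0\in H^1$ and $\mQ\omega_0\in Z^2$. In particular, \eqref{V3} has a unique local solution for every $\omega_0\in H^1_\sigma$. We do not address two questions raised in \cite{DGV}: well-posedness for general $H^1$ vorticities, and an existence time independent of $\nu$.

\end{document}
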